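\documentclass[12pt]{article}

\usepackage[T1]{fontenc}
\usepackage[margin=1.25in]{geometry}
\usepackage{setspace,amsmath,amssymb,amsthm,enumitem,natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{exmp}{Example}
\newtheorem{rem}{Remark}

\newcommand{\EE}{\mathcal{E}}
\newcommand{\Etr}{\mathcal{E}^{\mathrm{tr}}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\e}{\varepsilon}

\title{Mediation without Trembles in Multistage Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We characterize the outcomes of a finite multistage game that can be implemented in sequential equilibrium by a mediator who never makes mistakes. The existing characterization for multistage games allows the mediator to tremble. With three or more players, we show that her trembles are unnecessary: the implementable outcomes are exactly the outcomes of Myerson's sequential communication equilibria. With two players, we give a necessary and sufficient condition in terms of finite systems of linear inequalities. The two-player outcome set is convex and its closure is a polytope, but it need not be closed.
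\end{abstract}

\noindent \emph{Keywords:} revelation principle, sequential equilibrium, codominated actions.

\noindent \emph{JEL Codes:} C72, C73, D82.

\newpage
\onehalfspacing

\section{Introduction}

A mechanism is ordinarily understood as a set of rules that are carried out without fail. The rules induce a game, and the players are expected to play an equilibrium of that game. In dynamic settings, the usual solution concept is sequential equilibrium \citep{KW}. The revelation principle for sequential equilibrium, however, rests on a different understanding of a mechanism. \citet{SW} characterize the implementable outcomes of a multistage game under the assumption that the mediator who runs the mechanism can \emph{tremble}. A player who sees something unexpected may then conclude that the rules were not followed. Under this assumption, the implementable outcomes are those of the sequential communication equilibria of \citet{M86}.

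This paper asks what can be implemented if the players are certain that the rules are followed. The mediator's trembles matter because they make threats credible. A player may be willing to punish a deviator only if he believes that the mediator has done something that she never actually does. For games with a single period, \citet{GM} show that the mediator's trembles can enlarge the set of outcomes if there are two players, but not if there are three or more. For general multistage games, to our knowledge, it has remained open whether this three-player equivalence holds, and no characterization has been available for two players.

We settle both cases.

With three or more players, the mediator's trembles add nothing (Theorem~\ref{thm:three}). Every sequential communication equilibrium outcome is the outcome of a sequential equilibrium of a finite game in which the mediator is a chance device. The implementation is exact. It requires no assumption on payoffs or on the support of the signals, no transfers, and no extra round of communication. A designer with full commitment can therefore solve Myerson's linear program and be sure that its solution is attainable.

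The proof uses mistakes by the players in place of mistakes by the mediator. The difficulty is that a player remembers his own mistakes. In a multistage game, he goes on to receive signals and take actions, and he must be willing to do what the others expect of him. We let each player attach a \emph{ticket} to his first report. Nobody does so in equilibrium, and a single ticket has no effect. Each ticket names a sequence of signals and actions, and we make its probability inversely proportional to the probability that its holder takes those actions. After seeing tickets from all players, the mediator can then induce any belief about past play, however correlated.

With two players, a player who has made no mistake must blame every surprise on his one opponent. Whatever that opponent can trigger by mistake, he can also trigger on purpose. We show that the resulting incentive constraints can be expressed in a canonical class of auxiliary mechanisms, which we call \emph{probes}. An outcome is implementable if and only if the off-path situations needed to enforce it can be justified, in some order, by probes (Theorem~\ref{thm:two}). The implementable set is convex, and it is a finite union of relatively open polytopes. It need not be closed, so an optimal mechanism may fail to exist.

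Section~\ref{sec:model} sets up the model, and Section~\ref{sec:discussion} illustrates the role of trembles. Section~\ref{sec:three} treats three or more players. Section~\ref{sec:two} treats two players. Section~\ref{sec:lit} reviews related work, and Section~\ref{sec:conclusion} concludes. All proofs are in Appendix~\ref{sec:proofs}.

\section{Model} \label{sec:model}

We use the multistage framework of \citet{F86}, \citet{M86}, and \citet{SW}.

\subsection{Setting}

\paragraph{Base game}
There are players $i=1,\dots,N$ (each he), a mediator $i=0$ (she), and periods $t=1,\dots,T$. In period $t$, Nature draws a signal profile $s_t=(s_{0,t},\dots,s_{N,t})$ from a finite set, with probabilities that depend on past signals and actions. Each $i\in\{0,\dots,N\}$ observes $s_{i,t}$ and chooses an action $a_{i,t}$ from a finite set $A_{i,t}$. The players' payoffs are arbitrary functions of $(s_1,a_1,\dots,s_T,a_T)$. An \emph{outcome} is a distribution over these sequences.

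For a \emph{path} $x^t=(s_1,a_1,\dots,a_{t-1},s_t)$, let $p(x^t)$ be the product of the conditional probabilities of its signals. We consider only paths with $p(x^t)>0$. The \emph{record} $x_i^t$ is the list of $i$'s own signals and actions in $x^t$. Let $X_i^t$ be the set of these records.

\paragraph{Mechanisms}
In each period, after the signals and before the actions, each player privately sends the mediator a report, and then she privately sends each player a message. A \emph{plan} specifies her messages and her action in each period as a function of her record and all reports so far. A \emph{mechanism} consists of finite report and message sets and a lottery $\phi$ over plans. The realized plan is hidden from the players.

\paragraph{Strategies}
Each player has $2T$ \emph{turns}: a report turn and an action turn in each period. His \emph{history} at a turn consists of his record and the transcript of his own reports and messages. A strategy $\sigma_i$ assigns a mixed choice to every history. The \emph{state} at a turn consists of the realized plan and everything that has happened so far. A history is \emph{possible} under $\phi$ if it has positive probability when the players use completely mixed strategies.

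\subsection{Implementation}

\begin{defn}[Sequential equilibrium] \label{def:se}
A profile $\sigma$ is a \emph{sequential equilibrium} of a mechanism $\phi$ if there are completely mixed profiles $\sigma^n\to\sigma$ such that, at every possible history $h$ of every player $i$,
\begin{enumerate}[label=(\roman*)]
\item the distribution of the state given $h$ under $(\phi,\sigma^n)$ converges;
\item given this limit belief and $\sigma_{-i}$, the strategy $\sigma_i$ is optimal from $h$ on.
\end{enumerate}
\end{defn}

This is the definition of \citet{KW}, with the plan drawn by chance. Let $\EE$ be the set of outcomes of sequential equilibria of all mechanisms. We call these outcomes \emph{implementable}.

A sequential equilibrium \emph{with mediator trembles} is defined in the same way, except that beliefs are computed from $(\phi^n,\sigma^n)$, where $\phi^n\to\phi$ and each $\phi^n$ gives every plan positive probability. Conditions (i) and (ii) then apply at all histories.\footnote{By Kuhn's theorem, it makes no difference whether the mediator's trembles are described by lotteries over plans or by behavior strategies.} Let $\Etr$ be the resulting set of outcomes. \citet{SW} prove that $\Etr$ is the set of sequential communication equilibrium outcomes. We use their theorem only to attach this name to the set.

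A mechanism is \emph{direct} if player $i$'s report in period $t$ is a record in $X_i^t$ and his message is a recommended action in $A_{i,t}$. His reports in different periods need not be consistent with one another. A player is \emph{faithful} if he reports his true record and obeys each recommendation. A direct mechanism is \emph{incentive compatible} if faithful play is a Nash equilibrium. Its outcome is the outcome of faithful play.

\section{Discussion of the model} \label{sec:discussion}

We first show how the mediator's trembles can support a threat, and then how the players' trembles can take their place.

\subsection{Trembles by the mediator}

\begin{exmp}[Entry and a subsidy] \label{ex:entry}
There are two players and two periods. In period 1, the mediator secretly chooses whether to grant a subsidy, and player 1 chooses whether to enter a market. In period 2, player 2 observes whether there was entry and chooses to fight or accommodate. Player 1 gets $0$ if he stays out, $1$ if he enters and is accommodated, and $-1$ if he enters and is fought. The subsidy adds $1$ to his payoff in every case. Player 2 gets $0$ unless he fights an entrant, which pays $1$ with the subsidy and $-1$ without it.

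Let $\rho_\e$ be the outcome in which the subsidy is granted with probability $\e$, player 1 stays out, and player 2 accommodates. If $\e>0$, then $\rho_\e$ is implementable. The mediator tells player 1 her action. Player 1 enters by mistake with probability $1/n$ after a subsidy and $1/n^2$ otherwise. Player 2 infers the subsidy from entry and fights, so player 1 stays out.

The outcome $\rho_0$ is not implementable. Suppose it were. Player 1 gets $0$, so none of his first-period reports can lead to a subsidy against an equilibrium report of player 2. Otherwise he would send that report and stay out. After making an equilibrium report, player 2 is therefore certain that there is no subsidy, whatever he sees later. He accommodates, and entry is profitable.
\end{exmp}

With mediator trembles, $\rho_0$ can be sustained. Player 2 interprets entry as a sign that the subsidy was granted by mistake.

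\subsection{Trembles by the players}

\begin{exmp}[A third player] \label{ex:third}
Add to Example~\ref{ex:entry} a player 3 who takes no action and gains $1$ from the subsidy. The mediator grants the subsidy if and only if players 1 and 3 both request it, and she informs player 1. Neither gains by requesting it alone. Suppose that each requests it by mistake with probability $1/n$, and that player 1 enters with probability $1/n$ after a subsidy and $1/n^4$ otherwise. Entry again convinces player 2 that there was a subsidy. Thus $\rho_0$ is implementable.
\end{exmp}

Example~\ref{ex:third} is easy because the players who make requests have no later decision that depends on their beliefs about mistakes. In general they do. A player who has made a request regards the mediator's unusual behavior as one mistake away, while a player who has not regards it as two mistakes away. After a later surprise, they may disagree about whether that behavior or some other deviation is the better explanation. So we cannot simply take an equilibrium with mediator trembles and substitute a pair of requests for each tremble. We build new beliefs instead.

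\section{Three or more players} \label{sec:three}

In this section, we identify the actions that can never be part of an equilibrium. We then show that avoiding them is the only restriction beyond incentive compatibility.

\subsection{Credible actions}

A period-$t$ \emph{move} is a triple $(i,y,a)$ with $i\geq1$, $y\in X_i^t$, and $a\in A_{i,t}$. A period-$t$ \emph{scenario} $\lambda$ is a distribution over triples $(x^t,a_t,f)$, where $x^t$ is a path, $a_t$ is an action profile, and $f$ is a direct plan for the periods after $t$. The interpretation is that play has somehow arrived at $x^t$. The mediator takes action $a_{0,t}$, recommends $a_{i,t}$ to each player $i$, and then follows $f$.

A scenario \emph{uses} the move $(i,y,a)$ if the event $\{x_i^t=y,\ a_{i,t}=a\}$ has positive probability. It \emph{supports} the move if, in addition, faithful play is optimal for $i$ conditional on this event, when the others are faithful.

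The next definition is that of \citet{M86}, written for our report sets. It proceeds by backward induction on $t$.

\begin{defn}[Credible actions] \label{def:credible}
Suppose that the sets $Z_i(y)$ have been defined for records of periods after $t$. A period-$t$ scenario is \emph{admissible} if its plans always answer a report $y$ from player $i$ with a recommendation in $Z_i(y)$. A set $B$ of period-$t$ moves is \emph{codominated} if every admissible scenario that uses a move in $B$ also uses a move in $B$ that it does not support. A move is \emph{credible} if it belongs to no codominated set. For $y\in X_i^t$, let $Z_i(y)$ be the set of actions $a$ for which $(i,y,a)$ is credible.
\end{defn}

A direct mechanism is \emph{credible} if it always answers a report $y$ from player $i$ with a recommendation in $Z_i(y)$. Let $\CC$ be the set of outcomes of credible, incentive compatible direct mechanisms. These requirements are linear in the lottery over plans, so $\CC$ is a polytope.

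\begin{prop}[Upper bound] \label{prop:upper}
Every set $Z_i(y)$ is nonempty, and $\EE\subseteq\Etr\subseteq\CC$.
\end{prop}

This is the known direction of the characterization \citep{M86,SW}. We include a proof so that our argument is self-contained. For the converse, we use the following consequence of Definition~\ref{def:credible}.

\begin{lem}[Ordered scenarios] \label{lem:list}
For each $t$, there is a finite list $\Lambda_t$ of admissible period-$t$ scenarios that use only credible moves, such that every credible period-$t$ move is used by some scenario in the list and is supported by the first one that uses it.
\end{lem}

\subsection{Implementation with tickets}

\begin{thm}[Equivalence] \label{thm:three}
If $N\neq2$, then $\EE=\Etr=\CC$.
\end{thm}

The case $N=1$ is immediate. We outline the proof for $N\geq3$. Start with a credible, incentive compatible direct mechanism $\mu$. The mediator runs $\mu$ unless several players attach tickets to their first reports.

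Suppose that everyone has sent a ticket. The mediator tells the players to wait. They expect her to ignore them forever, so they play an equilibrium of the game without communication, and they are willing to report their records truthfully. Each ticket names a record $y$. If a waiting player takes the actions in $y$ with probability $\pi(y)$, then we let him send this ticket with probability $\e/\pi(y)$, where $\e$ is much smaller than every $\pi(y)$. The probability that he sends the ticket \emph{and} takes the actions is $\e$, whatever $y$ is. By resuming her recommendations only if the records match the tickets, the mediator can create any scenario in any period.

Tickets also carry numbers, and higher numbers are much rarer. This lets us rank the scenarios of Lemma~\ref{lem:list} by likelihood. A player who receives a recommendation attributes it to the most likely scenario that uses it. That scenario supports it, so he obeys. Working backward from period $T$, we arrange that a suitable ticket holder obeys every sequence of credible recommendations.

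Finally, consider a player who has sent no ticket and is surprised while $\mu$ is running. He believes that all the \emph{other} players have sent rare tickets and that the mediator has created a scenario that supports his recommendation. Each of the others would believe in a more likely scenario and would do his part. This last step is where we need three players: no one can trigger such a scenario alone.

\begin{rem}[Dynamic mechanism design]
Suppose that the players only receive signals and that the mediator takes all the actions. Then every direct mechanism is credible. If $N\neq2$, Theorem~\ref{thm:three} says that the outcome of every incentive compatible direct mechanism is implementable. Signals may be arbitrarily correlated, and their supports may depend on past signals and allocations.
\end{rem}

\section{Two players} \label{sec:two}

Throughout this section, $N=2$, and $j$ denotes the opponent of $i$. Example~\ref{ex:entry} shows that $\EE$ need not be closed. Hence it cannot be described by weak incentive constraints and a fixed list of forbidden recommendations. Which threats are available depends on the outcome to be implemented.

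\subsection{Probes}

The history of a faithful player in a direct mechanism is determined by his record $y$ at a report turn, and by his record and current recommendation $(y,a)$ at an action turn. We call these his \emph{positions}. Let $P_i(\rho)$ be the set of positions of $i$ that have positive probability under the outcome $\rho$. A strategy of $j$ \emph{keeps $i$ in} a set of positions if, when $i$ is faithful, $i$ stays in that set with probability one.

A \emph{probe} for $i$ is a mechanism that is direct for $i$ and gives $j$ a way to slip at each turn. Player $j$'s report consists of a record $y$ and a bit. His message is a pair of actions $(a,b)$ with $a\in Z_j(y)$. His \emph{default} is to report truthfully with bit $0$ and to play $a$. To \emph{slip} is to report truthfully with bit $1$ or to play $b$. For $\ell=0,\dots,2T$, let $\tau^\ell$ be the strategy that slips in the first $\ell$ turns and follows the default afterward. We allow $b=a$, and the probe may ignore a bit, so a slip need not have any effect.

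\begin{defn}[Justification] \label{def:follows}
Fix an outcome $\rho$ and sets $R\subseteq R'\subseteq Q$ of positions of $i$. Say that $R'$ \emph{is justified by} $R$, at $\rho$ and within $Q$, if there are weights $\alpha_1,\dots,\alpha_{2T}\geq0$ and, for each $d$ with $\alpha_d>0$, a probe $\psi_d$ in which the following hold when $i$ is faithful.
\begin{enumerate}[label=(\roman*)]
\item \label{it:keep} Every strategy of $j$ keeps $i$ in $Q$. For $\ell<d$, the strategy $\tau^\ell$ keeps $i$ in $R$.
\item \label{it:opt} For $\ell\leq d$, the strategy $\tau^\ell$ is optimal for $j$ among the strategies that agree with it in the first $\ell$ turns.
\item \label{it:cap} Conditional on each of his first-period signals, $j$ gets no more from $\tau^0$ than he gets under $\rho$.
\end{enumerate}
In addition, we require the following.
\begin{enumerate}[label=(\roman*),resume]
\item \label{it:new} Suppose that $d$ is secretly drawn with probability proportional to $\alpha_d$ and that $j$ plays $\tau^d$ in $\psi_d$. Then the positions outside $R$ that a faithful $i$ reaches with positive probability are exactly those in $R'\setminus R$, and faithful play is optimal for $i$ at each of them.
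\end{enumerate}
If all weights are zero, we read \ref{it:new} as $R'=R$.
\end{defn}

Think of $R$ as the positions at which we have already found beliefs that make $i$ faithful. Condition \ref{it:new} supplies such beliefs at further positions. Condition \ref{it:keep} ensures that an unfinished sequence of slips, which is much more likely than a finished one, does not disturb these beliefs. Condition \ref{it:opt} says that $j$ never wants to slip again, and condition \ref{it:cap} says that he does not want to start the probe.

\subsection{Implementation with probes}

\begin{thm}[Two-player characterization] \label{thm:two}
Let $N=2$. For an outcome $\rho$, the following are equivalent.
\begin{enumerate}
\item \label{it:impl} $\rho$ is implementable.
\item \label{it:chain} $\rho$ is the outcome of a credible, incentive compatible direct mechanism $\mu$, and for each player $i$ there are sets of positions
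\[
P_i(\rho)=R_{i,0}\subseteq R_{i,1}\subseteq\dots\subseteq R_{i,M}=Q_i
\]
such that every strategy of $j$ keeps $i$ in $Q_i$ under $\mu$, and each $R_{i,m}$ is justified by $R_{i,m-1}$ at $\rho$ and within $Q_i$.
\end{enumerate}
\end{thm}

For a given outcome and given chains, condition \ref{it:chain} is a finite system of weak and strict linear inequalities in $\mu$ and the measures $\alpha_d\psi_d$. Up to repetitions, there are finitely many chains. Implementability can thus be checked by finitely many linear programs.

For necessity, we condition on the event that $i$ leaves $R$, and we find the first choice of $j$ after which this event can occur with no further mistake. The choices up to that point become the slips of a probe. For sufficiency, we let $j$ start a probe with a very rare ticket. We must then make $j$ follow the default even after $i$ surprises him. Here the proof of Theorem~\ref{thm:three} applies again. Since $j$ has sent a ticket himself, he can believe that both players have.

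\subsection{The set of implementable outcomes}

For a pair $Q=(Q_1,Q_2)$ of sets of positions, let $\CC(Q)$ be the set of outcomes of credible, incentive compatible direct mechanisms in which, for each $i$, every strategy of $j$ keeps $i$ in $Q_i$. This set is a polytope.

\begin{prop}[Geometry] \label{prop:geometry}
Let $N=2$. The set $\EE$ is convex, and it is a finite union of relative interiors of polytopes. Its closure equals $\CC(Q^\ast)$ for some pair $Q^\ast$.
\end{prop}

The designer's value is therefore still the value of a linear program, with a further set of positions ruled out. But the value may not be attained. In Example~\ref{ex:entry}, a designer who maximizes the probability of no entry and no subsidy can approach probability one but cannot reach it.

\section{Related literature on mediation} \label{sec:lit}

\citet{F86} proves the revelation principle for Nash equilibrium in multistage games. \citet{M86} introduces sequential communication equilibrium, which is defined through conditional probability systems, and characterizes it by codominated actions. Lemma~\ref{lem:list} follows his approach of justifying actions in successive layers.

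\citet{SW} connect Myerson's concept to sequential equilibrium. They show that direct mechanisms do not suffice in general, and that with richer mechanisms and a trembling mediator the outcomes are exactly Myerson's. From them we borrow two devices: a message that releases a player from recommendations, and the completion of a partly specified equilibrium by a fixed-point argument. In their construction, the mediator's trembles coordinate the players' trembles. In ours, the tickets do. For $N\geq3$, Theorem~\ref{thm:three} strengthens their characterization of outcomes.

Closest to our question is \citet{GM}. They study Bayesian games with one round of reports followed by one round of actions, which is the case $T=1$. They characterize the outcomes that are implementable without mediator trembles, prove that these are Myerson's outcomes if there are at least three players, and show that this can fail with two. The idea of letting unused reports stand in for the mediator's trembles comes from their paper. With one period, beliefs never concern past actions, and there are no later surprises to explain. Our weighting of tickets, our ordering of scenarios across periods, and the sequences of slips in Definition~\ref{def:follows} address these two problems.

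Several other papers meet the same issue. \citet{DM} show that the revelation principle fails for trembling-hand perfect correlated equilibrium. \citet{Salcedo} studies sequential implementation by a mediator who controls the order of moves and observes actions, and obtains a characterization for $2\times2$ games. \citet{Gerardi} and \citet{GH} replace the mediator with cheap talk before a single round of actions. \citet{MR} point out, in their study of multistage information design, that the theorem of \citet{SW} is unavailable when players do not expect the mediator to tremble. Our results do not answer their question about information structures, because our construction needs reports from the players.

\section{Conclusion} \label{sec:conclusion}

We have characterized sequential equilibrium implementation by a fully committed mediator in every finite multistage game. Unless there are exactly two players, Myerson's constraints are necessary and sufficient. With two players, each off-path belief must also be traced to mistakes that the opponent has no wish to make.

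Our mechanisms have large report sets, and the beliefs that support them rely on mistakes of very different orders of magnitude. We do not know how small the report sets can be, or which of these outcomes survive refinements that restrict the relative likelihood of mistakes.

\appendix

\newpage
\section{Proofs} \label{sec:proofs}

\subsection{Proof of Proposition \ref{prop:upper}} \label{sec:proof_upper}

We use the following lemma throughout. Its proof is in Section~\ref{sec:proof_completion}.

\begin{lem}[Completion] \label{lem:completion}
Fix report and message sets and a convergent sequence of lotteries $\phi^n$ with a common support. Divide the histories into \emph{prescribed} and \emph{free} histories, so that every predecessor of a prescribed history is prescribed. Fix a convergent sequence of completely mixed choices at the prescribed histories. Along a subsequence, these choices extend to completely mixed profiles $\sigma^n\to\sigma$ such that, among the histories possible under $\phi^n$, beliefs converge at every history and $\sigma$ is optimal from every free history.
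\end{lem}

We also use the standard simulation argument. The mediator \emph{simulates} a strategy $\sigma_i$ by keeping a transcript on behalf of player $i$. When he reports a record $y$, she draws a report from $\sigma_i$ at the history formed by $y$ and the transcript. She feeds this report to her plan and adds the report and the resulting message to the transcript. Then she draws an action from $\sigma_i$ and recommends it. If $i$ is faithful, play is the same as under $\sigma_i$. Any other behavior of $i$ can be copied in the original mechanism, since he could run the simulation himself.

\paragraph{Adding mediator trembles}
Let $\sigma$ be a sequential equilibrium of $\phi$, with sequence $\sigma^n$. Let $\phi^n$ put probability $1-\gamma_n$ on $\phi$ and $\gamma_n$ on a uniformly drawn plan. Choose $\gamma_n>0$ to vanish faster than the smallest positive probability of a state under $(\phi,\sigma^n)$. Apply Lemma~\ref{lem:completion}, prescribing $\sigma^n$ at the histories that are possible under $\phi$. Limit beliefs at those histories are unchanged. They put probability one on plans in the support of $\phi$, under which only such histories occur. We obtain an equilibrium with mediator trembles that agrees with $\sigma$ at every history possible under $\phi$. Hence $\EE\subseteq\Etr$.

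\paragraph{Equilibrium actions are credible}
Consider an equilibrium $(\phi,\sigma)$ with mediator trembles. We claim that at every history, $\sigma$ takes only credible actions. Suppose that this holds after period $t$, but that $\sigma$ makes a move in a codominated set $B$ at some period-$t$ history.

Draw the state at the period-$t$ action turn from $(\phi^n,\sigma^n)$, and draw the players' actions from $\sigma$. Condition on the event that some player's move is in $B$. This event has positive probability because every history does. Let $\nu$ be a limit point of these conditional distributions. Define a scenario by drawing from $\nu$, retaining the path and the action profile, and letting the mediator continue her realized plan while simulating $\sigma$ from the realized transcripts. With all her randomization done in advance, this is a distribution over triples $(x^t,a_t,f)$. It is admissible by the induction hypothesis, and it uses a move in $B$.

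Let $(i,y,a)\in B$ be any move that it uses. Let $h$ be a history of $i$ with record $y$ such that $\nu(h,a)>0$. The event $(h,a)$ is contained in the conditioning event. So given $(h,a)$, the state is distributed under $\nu$ according to the equilibrium belief at $h$, and the others' actions are drawn from $\sigma_{-i}$. Since $\sigma_i(a|h)>0$, it is optimal to play $a$ and then follow $\sigma_i$. Faithful play in the scenario is therefore optimal given $(h,a)$. Averaging over $h$, the scenario supports $(i,y,a)$. This contradicts the codomination of $B$ and proves the claim.

Simulating $\sigma$ from the start now gives a credible, incentive compatible direct mechanism with the same outcome. Hence $\Etr\subseteq\CC$.

Finally, consider the \emph{silent game}, in which there is no communication and the mediator draws her actions uniformly and independently. This finite game has a sequential equilibrium \citep{KW}, and every record is possible in it. By the two steps above, each $Z_i(y)$ is nonempty.

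\subsection{Proof of Lemma \ref{lem:list}}

Let $D$ be the union of the codominated sets of period-$t$ moves. Then $D$ is itself codominated. Start with the set $B$ of all period-$t$ moves. As long as $B$ strictly contains $D$, it is not codominated. So some admissible scenario uses a move in $B$ and supports every move in $B$ that it uses. This scenario uses no move in $D$, because $D\subseteq B$ is codominated. Append the scenario to the list and delete from $B$ the moves that it uses. After finitely many steps, $B=D$.

\subsection{Proof of Theorem \ref{thm:three}} \label{sec:proof_three}

By Proposition~\ref{prop:upper}, it is enough to implement the outcome of a credible, incentive compatible direct mechanism $\mu$. We repeatedly use the fact that an optimal strategy remains optimal at every history that it reaches with positive probability.

If $N=1$, run $\mu$, prescribe faithful play (with vanishing trembles) at the histories that faithful play reaches, and apply Lemma~\ref{lem:completion}. From now on, let $N\geq3$. Fix a sequential equilibrium $\bar\sigma$ of the silent game, with sequence $\bar\sigma^n$.

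\paragraph{Reports and messages}
In each period, each player reports a record. In period 1, he may attach a \emph{ticket} $(k,y)$, where $k\in\{1,\dots,K\}$ and $y$ is one of his records, of any period. The number $K$ is determined below. A message is ``wait,'' ``stop,'' or a recommended action. A period-1 recommendation may carry the label ``main.''

We single out the following sets of histories, disregarding tickets. In all of them, the player has always reported truthfully.
\begin{itemize}
\item A history is \emph{waiting} if the player has received at least one message, and every message has been ``wait.''
\item Let $c=(i,y,a)$ be a credible period-$t$ move. The \emph{track} $H(c)$ consists of the histories in which $i$ was told to wait before period $t$, had record $y$ and received the unlabeled recommendation $a$ in period $t$, has received only credible recommendations since, and has always obeyed. Its shortest history is its \emph{root}.
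\item The \emph{main track} of $i$ consists of the histories in which his first message was labeled ``main,'' all his messages have been credible recommendations, and he has always obeyed.
\end{itemize}
These sets are disjoint.

\paragraph{Scripts}
A \emph{script} is a procedure that the mediator may follow instead of $\mu$. For a scenario $\lambda$, let $\hat\lambda$ be the distribution proportional to $\lambda(x^t,a_t,f)/p(x^t)$. To \emph{start} a triple $(x^t,a_t,f)$ is to take $a_{0,t}$, recommend $a_{j,t}$ to each player $j$, and follow $f$ afterward. Reports \emph{agree} with $x^t$ if they equal the corresponding records along $x^t$. There are three kinds of script.

In the \emph{silent script}, the mediator ignores all reports, always says ``wait,'' and draws her actions uniformly and independently.

In the \emph{group script} for $\lambda\in\Lambda_t$, she draws a triple from $\hat\lambda$. Before period $t$, she says ``wait'' and takes her actions in $x^t$. If all reports through period $t$ agree with $x^t$, she starts the triple. Otherwise she says ``wait'' forever and takes fixed actions.

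The \emph{solo script} for a period-$t$ history $h$ on a track of player $i$ is as follows. We call $i$ its \emph{subject}. Let $y$ be his record in $h$. If $h$ is at an action turn with recommendation $a$, take a scenario in $\Lambda_t$ that supports $(i,y,a)$, and let $\lambda$ be its conditional distribution given that move. If $h$ is at a report turn, let $\lambda$ be a point mass on any triple with $x_i^t=y$. The mediator draws a triple from $\hat\lambda$. Before period $t$, as long as all reports agree with $x^t$, she takes her actions in $x^t$, sends $i$ the messages in $h$, and tells the others to wait. If $h$ is at an action turn and all reports through period $t$ agree, she starts the triple, labeling $i$'s recommendation as in $h$. In every other case she \emph{abandons} the script, at the first disagreement or in period $t$, whichever comes first. From then on she ignores reports, takes fixed actions, says ``stop'' to $i$, and says ``wait'' to the others.

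Number the scripts $1,\dots,K$ in the following order.
\begin{enumerate}
\item First comes the silent script.
\item Next, for $t=T,\dots,1$, and for each $\lambda\in\Lambda_t$ in order, comes a \emph{block}. The block begins with the group script for $\lambda$. Then, for each move $c$ that $\lambda$ is the first to use, it lists the solo scripts for the histories in $H(c)$ other than the root, from shortest to longest. Let $k(c)$ be the number of this group script.
\item Last come the solo scripts for the histories on the main tracks, from shortest to longest.
\end{enumerate}

\paragraph{The mechanism}
The silent script requires some ticket from every player. Any other script $k$, having drawn $x^t$, requires from each player $j$ a ticket $(k',x_j^t)$ with $k'\geq k$. The one exception is the subject of a solo script. If his track is $H(c)$ with $c=(i,y,a)$, he needs a ticket $(k',y)$ with $k'\geq k(c)$. If it is the main track, nothing is required of him.

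The mediator draws a script uniformly and then draws its triple, if it has one. If the first-period reports carry the required tickets, she follows the script. Otherwise she runs $\mu$ and labels her first recommendations ``main.'' This defines a fixed finite mechanism.

\paragraph{Strategies and trembles}
The prescribed histories are those at the first turn, the waiting histories, and the histories on tracks. In the limit, each player reports truthfully and attaches no ticket at the first turn. At waiting histories, he reports truthfully and acts according to $\bar\sigma$. On tracks, he is faithful.

Let $\pi_j^n(y)$ be the product of the probabilities under $\bar\sigma_j^n$ of the actions in the record $y$. Let $\kappa$ be the minimum of $1/n$ and all the numbers $\pi_j^n(y)$. Suppressing the index $n$, set
\[
\e_1=\kappa^2,\qquad \e_{k+1}=(\kappa\e_k)^{N+2},\qquad \delta=\e_{K+1}.
\]
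Whatever his first signal, player $j$ reports truthfully with ticket $(k,y)$ with probability $\e_k/\pi_j^n(y)$. At waiting histories, he acts according to $\bar\sigma_j^n$. An \emph{error} is a false report at a prescribed history or a disobedient action on a track. Each error has probability $\delta$. The remaining probability goes to the limit choice. For large $n$, these choices are well defined and completely mixed. Extend them by Lemma~\ref{lem:completion}. The limit profile induces the outcome of $\mu$. It remains to check optimality at the possible prescribed histories.

\paragraph{Histories on the path of $\mu$}
Every script requires tickets from at least two players. So at the first turn, a player expects $\mu$ to be run whatever he sends. Since $\mu$ is credible, the others stay on their main tracks whatever he does. By incentive compatibility, his limit strategy is optimal. The same holds, with any ticket, at each main-track history that faithful play reaches under $\mu$, because his belief there is the Bayesian posterior under $\mu$.

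Now fix any other possible prescribed history $h$ of player $i$. Say that a script \emph{reaches} $h$ if, disregarding tickets, $h$ can occur when the script is followed and nobody makes an error.

\paragraph{The first script that reaches $h$}
We claim that some script reaches $h$, and that the first one, numbered $k$, is
\begin{enumerate}[label=(\alph*)]
\item the silent script, with $h$ waiting; or
\item the group script $k(c)$, with $h\in H(c)$; or
\item the solo script for a history $h'$ that is on the same track as $h$ and is no longer than $h$.
\end{enumerate}
The silent script reaches every waiting history. Among the scripts, only the solo scripts for $i$'s main track reach that track, and the solo script for a history reaches that history. This proves the claim unless $h\in H(c)$ for some period-$t$ move $c=(i,y,a)$.

In that case, a script can put $i$ on $H(c)$, with or without errors by others, in only three ways. It may be a group script that uses $c$. It may be a solo script for a history in $H(c)$. Or it may be a solo script with another subject that starts a triple in period $t$. A script of the last kind belongs to a block for a period before $t$ or to a main track, so it comes after all blocks for period $t$. The group script $k(c)$ reaches the root of $H(c)$, and every other history in $H(c)$ has its own solo script in the same block. The claim follows from the ordering within the block.

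Moreover, the ticket that $i$ holds in $h$ meets the requirement of script $k$, for every draw that leads to $h$. A player who is told to wait must hold a ticket. A player who is put on $H(c)$, in any of the three ways, must hold a ticket $(k',y)$ with $k'\geq k(c)$. On the main track, nothing is required.

\paragraph{The belief at $h$}
The probabilities of $i$'s own choices cancel in Bayes' rule. Define the \emph{weight} of a state at $h$ to be its probability with those factors omitted. In script $k$, each other player holds a required ticket with probability at least $\e_k$ and takes any given actions while waiting with probability at least $\kappa$. So the error-free states of script $k$ at $h$ have total weight at least a positive constant times $(\kappa\e_k)^{N-1}$.

Since $N\geq3$, every later script requires a ticket numbered above $k$ from some player other than $i$. These scripts have total weight $O(\e_{k+1}/\kappa)$. States with an error have total weight $O(\delta)$. Both bounds are $o((\kappa\e_k)^{N-1})$. Hence the limit belief at $h$ is concentrated on the error-free states of script $k$.

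Suppose that script $k$ starts a triple $(x^t,a_t,f)$ on the way to $h$. For each $j\neq i$, the probability that $j$ holds the required ticket and takes the actions in $x_j^t$ is
\[
\sum_{k'=k}^{K}\frac{\e_{k'}}{\pi_j^n(x_j^t)}\,\pi_j^n(x_j^t)=\e_k(1+o(1)).
\]
Nature contributes the factor $p(x^t)$. So the weight of drawing this triple and arriving at $x^t$ without errors is
\begin{equation} \label{eq:weight}
\frac1K\,\hat\lambda(x^t,a_t,f)\,p(x^t)\,\e_k^{N-1}(1+o(1)).
\end{equation}
In the limit, this is proportional to $\lambda(x^t,a_t,f)$.

\paragraph{Optimality at $h$}
In case (a), player $i$ believes that reports are ignored and that the others follow $\bar\sigma$. Their tickets are independent of signals and do not affect their actions, so his belief about the path is his equilibrium belief in the silent game. Truthful reporting and $\bar\sigma_i$ are optimal.

In case (b), the scenario $\lambda$ supports $c$, by Lemma~\ref{lem:list}. By \eqref{eq:weight}, the belief at $h$ is obtained by conditioning $\lambda$ on $c$ and then updating under faithful play. The scenario is admissible and uses only credible moves, so the others are on tracks and stay there whatever $i$ does. Thus they are faithful, and faithful play is optimal for $i$ at $h$.

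In case (c), suppose first that $h'$ is at an action turn. The only histories on the track that the script reaches and that are at least as long as $h'$ are $h'$ and its successors. The scenario supports the move at $h'$, so the argument for case (b) applies.

Suppose finally that $h'$ is at a report turn. The script reaches no longer history on the track, so $h$ is at the same turn. Player $i$ is certain that the mediator is about to abandon the script, whatever he reports. His report affects neither his information nor anyone else's actions. After a truthful report he arrives at a free history, from which he plays optimally. So truthful reporting is optimal.

\subsection{Proof of Theorem \ref{thm:two}}

\subsubsection*{Necessity}

Let $\sigma$ be a sequential equilibrium of $\phi$ with outcome $\rho$ and sequence $\sigma^n$. By Section~\ref{sec:proof_upper}, we may redefine $\sigma$ at impossible histories so that it takes only credible actions. Let $\mu$ simulate both strategies. Then $\mu$ is credible and incentive compatible, and its outcome is $\rho$.

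Fix $i$. Let $\Gamma$ be the mechanism that simulates only $\sigma_i$. At an action turn, we include $i$'s recommendation in the state of $\Gamma$. Let $Q_i$ be the set of positions that a faithful $i$ reaches in $\Gamma$ under some strategy of $j$. Every strategy of $j$ in $\mu$ can be copied in $\Gamma$, so it keeps $i$ in $Q_i$. It is enough to show that every set $R$ with $P_i(\rho)\subseteq R\subsetneq Q_i$ justifies a strictly larger subset of $Q_i$.

Let $\Pr^n$ be the distribution of play in $\Gamma$ when $i$ is faithful and $j$ uses $\sigma_j^n$. Given a position in $Q_i$, the distribution of the state under $\Pr^n$ is a mixture of its distributions given the simulated histories of $i$. These converge to the equilibrium beliefs, because $i$'s own choice probabilities cancel. Any recommendation is in the support of $\sigma_i$. Therefore,
\begin{equation} \label{eq:faithful}
\begin{gathered}
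\text{at each $h\in Q_i$, faithful play is optimal against $\sigma_j$}\\
\text{under every limit point of ${\Pr}^n(\,\cdot\mid h)$.}
\end{gathered}
\end{equation}

\paragraph{The decisive mistakes}
A \emph{sequence} $g$ is either empty or a history of $j$ together with a choice at that history. Its length is the number of choices it contains. Let $\sigma_j^g$ make the choices in $g$ at the histories along $g$ and follow $\sigma_j$ elsewhere. Let $\Pr_g$ be the resulting distribution of play in $\Gamma$ against a faithful $i$. Let $G$ be the set of sequences $g$ such that $\sigma_j^g$ does not keep $i$ in $R$, but $\sigma_j^{g'}$ does for every proper prefix $g'$ of $g$. The empty sequence is not in $G$, since $P_i(\rho)\subseteq R$.

Let $\xi$ be a state that has positive probability under $\Pr^n$ and at which $i$'s position is outside $R$. Such states exist because $R\neq Q_i$. The sequence of $j$'s choices before $\xi$ has exactly one prefix in $G$, which we denote by $g(\xi)$. For any $g\in G$, the strategy $\sigma_j^g$ differs only at the last history of $g$ from a strategy that keeps $i$ in $R$. So under $\Pr_g$, player $i$ leaves $R$ only after $j$ has completed $g$. It follows that $\Pr_g(\xi)=0$ for every $g\in G$ other than $g(\xi)$.

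Let $w^n(g)$ be the product of the probabilities under $\sigma_j^n$ of the choices in $g$, and let $W^n=\sum_{g\in G}w^n(g)$. Pass to a subsequence along which $w^n(g)/W^n$ converges to some $\alpha(g)$ for each $g\in G$. Since $\sigma_j^n\to\sigma_j$, we get
\begin{equation} \label{eq:decomposition}
\frac{{\Pr}^n(\xi)}{W^n}\to\alpha(g(\xi))\,{\Pr}_{g(\xi)}(\xi)=\sum_{g\in G}\alpha(g)\,{\Pr}_g(\xi).
\end{equation}

\paragraph{The probes}
Let $\alpha_d$ be the sum of $\alpha(g)$ over the sequences of length $d$. If $\alpha_d>0$, define $\psi_d$ as follows. The mediator draws a sequence $g$ of length $d$ with probability $\alpha(g)/\alpha_d$. She runs $\Gamma$ and simulates $\sigma_j$, with two changes. If $j$ sends bit $1$ and his simulated history lies along $g$, she uses the report specified by $g$. At an action turn, she sends $(a,b)$, where $a$ is drawn from $\sigma_j$. The action $b$ is the one specified by $g$ if the simulated history lies along $g$, and otherwise $b=a$.

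For $\ell\leq d$, the strategy $\tau^\ell$ generates the same play as $\sigma_j^{g'}$, where $g'$ is the prefix of $g$ of length $\ell$. Every strategy of $j$ in $\psi_d$ can be copied in $\Gamma$. This gives conditions \ref{it:keep} and \ref{it:cap}.

For condition \ref{it:opt}, suppose that at turn $\ell+1$, player $j$ were told $g$ and his simulated history. Given his own choices, this history has positive probability against $\sigma_i$. Since $i$ is his only opponent, his equilibrium belief there is the Bayesian posterior against $\sigma_i$. So continuing with $\sigma_j$ is optimal in $\Gamma$. The default achieves the same payoff in $\psi_d$, and no other continuation can do better. The default does not use the extra information, so it is also optimal without it.

Let $R'$ be the union of $R$ and the positions reached under $\sum_g\alpha(g)\Pr_g$. Then $R\subsetneq R'\subseteq Q_i$. At a position $h\in R'\setminus R$, the posterior over states of $\Gamma$ is the limit of $\Pr^n(\,\cdot\mid h)$, by \eqref{eq:decomposition}. Player $j$ has already had his first $d$ turns, so from now on his simulated play follows $\sigma_j$ whatever $i$ does. Condition \ref{it:new} follows from \eqref{eq:faithful}.

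\subsubsection*{Sufficiency}

Assume condition \ref{it:chain}. Write $\alpha_{m,d}$ and $\psi_{m,d}$ for the weights and probes at step $m$ of the chain of player $i$. Everything below is done for both $i=1$ and $i=2$. By induction on $m$, each set $R_{i,m}$ contains the predecessors of its elements. We modify the construction in Section~\ref{sec:proof_three}, whose tickets we now call \emph{ordinary}.

\paragraph{Probe tickets}
Player $j$ may instead attach a \emph{probe ticket} $(m,d)$, where $\alpha_{m,d}>0$. Every report now includes a bit, and a message may be a pair of actions. Bits are ignored unless the sender holds a probe ticket.

A history of $j$ with ticket $(m,d)$ is \emph{expected} if, given his own choices, it has positive probability in $\psi_{m,d}$ against a faithful $i$. The default is always \emph{allowed}. A slip is allowed at the first turn. It is also allowed at a later turn $\ell\leq d$ if the history is expected and all earlier choices agree with $\tau^d$. The \emph{probe track} for $(m,d)$ consists of the histories in which $j$ has made only allowed choices and has received only pairs $(a,b)$ with $a$ credible.

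\paragraph{The mechanism}
Delete the solo scripts for the main tracks. In their place, list a solo script for each unexpected history $h$ on each probe track, from shortest to longest. Such a script requires the corresponding probe ticket from its subject and the usual ordinary ticket from the other player. It is defined as before, with the first component of a pair serving as the recommendation. The subject's reports agree only if his bits also match those in $h$. Through $h$, he is sent the pairs in $h$. After $h$, each recommendation $a$ is sent as $(a,a)$, and his bits are ignored. All the other scripts require ordinary tickets from both players.

If $j$ holds the probe ticket $(m,d)$ and $i$ holds no ticket, the mediator runs $\psi_{m,d}$ and labels $i$'s first recommendation ``main.'' Otherwise she draws a script as before and follows it if its requirements are met. If they are not met, she runs $\mu$, labeled ``main,'' when nobody holds a probe ticket. When somebody does, she says ``stop'' to both players forever and takes fixed actions.

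\paragraph{Strategies and trembles}
Play at waiting histories and on the tracks $H(c)$ is prescribed as before, with bit $0$. After the label ``main,'' a faithful player who has sent only bit $0$ is prescribed to continue in this way at positions in $Q_i$ if he holds no ticket, and at positions in $P_i(\rho)$ if he holds an ordinary ticket. On probe tracks, the default is prescribed. At the first turn, the limit choice is a truthful report with bit $0$ and no ticket. All other histories are free.

Define $\kappa$ and $\e_k$ as before, and set
\[
\theta_m=\e_{K+1}\,\kappa^{(2T+1)m},\qquad \delta=\theta_{M+1}.
\]
Ordinary tickets have the same probabilities as before. Player $j$ sends the probe ticket $(m,d)$, with a truthful report, with probability $\theta_m\alpha_{m,d}\kappa^{-d}$. Given this ticket, an allowed slip that differs from the default has probability $\kappa$, except that it has probability $\kappa^2$ at a report turn immediately after a message with $b=a$. Thus, if $j$ follows $\tau^d$ for $\ell\leq d$ turns through expected histories, and his choice at turn $\ell$ differs from the default, then these $\ell$ choices have probability $\kappa^\ell(1+o(1))$. Every remaining departure from prescribed play is an error and has probability $\delta$. Apply Lemma~\ref{lem:completion}. The limit profile has outcome $\rho$. We check the possible prescribed histories in five groups.

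\paragraph{The first turn and the path of $\mu$}
At the first turn, and at positions on the path of $\mu$, player $j$ believes that $i$ holds no ticket. Player $i$ then stays in $Q_i$, under $\mu$ or any probe, so he remains faithful. No deviation within $\mu$ is profitable, by incentive compatibility. Sending a probe ticket is not profitable, by condition \ref{it:opt} with $\ell=0$ and condition \ref{it:cap}.

\paragraph{Other positions of a player without a ticket}
Let $h\in R_{i,m}\setminus R_{i,m-1}$, and consider the error-free states at $h$. Player $j$ must hold a probe ticket $(m',d)$, since otherwise both players stay on the path of $\mu$. His histories are all expected, and his choices agree with $\tau^\ell$ for some $\ell\leq d$. By conditions \ref{it:keep} and \ref{it:new}, these strategies keep $i$ in $R_{i,m'}$. Hence $m'\geq m$.

If $m'=m$, then by condition \ref{it:keep} his choices agree with no $\tau^\ell$ for $\ell<d$. So he has followed $\tau^d$ for at least $d$ turns, and his choice at turn $d$ differed from the default. His ticket and choices together have probability $\theta_m\alpha_{m,d}(1+o(1))$. States with $m'>m$ or with an error have total weight $O(\kappa\theta_m)$. The limit belief at $h$ is therefore the posterior in condition \ref{it:new}. Whatever $i$ does next, $j$ stays on his probe track and follows the default, as $\tau^d$ does. By condition \ref{it:new}, faithful play is optimal.

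\paragraph{Expected histories on a probe track}
Player $j$ believes that $i$ holds no ticket and is faithful. By condition \ref{it:keep}, player $i$ remains faithful whatever $j$ does. For some $\ell\leq d$, the history comes after turn $\ell$ and has positive probability under $\tau^\ell$. By condition \ref{it:opt}, the default is optimal from there on.

\paragraph{Unexpected histories on a probe track}
Without errors, such a history arises only in the solo scripts for that probe track. They all require the ticket that $j$ holds, and script $k$ requires from $i$ a ticket numbered at least $k$. So the belief is concentrated on the first of these scripts that reaches the history, and \eqref{eq:weight} holds. Successors of unexpected histories are unexpected, so after them only the default is allowed. The argument for case (c) in Section~\ref{sec:proof_three} shows that the default is optimal.

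\paragraph{Waiting histories and the tracks $H(c)$}
Let $h$ be such a history of $i$, and let $k$ be the first script that reaches it. For these histories, Section~\ref{sec:proof_three} used $N\geq3$ only to show that later scripts have weight $O(\e_{k+1}/\kappa)$. With two players, that bound needs a new argument only for the solo scripts whose subject is $j$.

If $j$'s track is a probe track, the script requires a probe ticket, which has probability $O(\kappa\e_{K+1})$. If his track is $H(c')$, the script requires from him a ticket numbered at least $k(c')$. Such a script reaches $h$ only if $h$ is waiting or $h\in H(c)$ for a move $c$ of a later period than $c'$. In the first case $k=1$. In the second, script $k$ lies in a block that precedes script $k(c')$. Either way $k(c')>k$, so the bound holds. The rest of the argument is unchanged.

\subsection{Proof of Proposition \ref{prop:geometry}}

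Say that $Q=(Q_1,Q_2)$ \emph{certifies} $\rho$ if condition \ref{it:chain} of Theorem~\ref{thm:two} holds with these sets. Unions of pairs are taken componentwise.

Suppose that $R'$ is justified by $R$ at $\rho$ within $Q_i$. Let $\tilde\rho\in\CC(\tilde Q)$, with mechanism $\tilde\mu$, and let $\beta\in(0,1)$. We claim that for every set $S$ with $P_i(\tilde\rho)\subseteq S\subseteq Q_i\cup\tilde Q_i$,
\begin{equation} \label{eq:mixing}
\text{$R'\cup S$ is justified by $R\cup S$ at $\beta\rho+(1-\beta)\tilde\rho$ within $Q_i\cup\tilde Q_i$.}
\end{equation}
Regard $\tilde\mu$ as a probe that ignores bits and sets $b=a$. In this probe, each $\tau^\ell$ is faithful, is optimal, and keeps $i$ in $P_i(\tilde\rho)$. Replace each $\psi_d$ by $\beta\psi_d+(1-\beta)\tilde\mu$. Conditions \ref{it:keep}--\ref{it:cap} hold by linearity. Positions outside $R\cup S$ are reached only through the original probes, so condition \ref{it:new} holds as well.

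Now let $Q$ certify $\rho$, and let $\rho_\beta=\beta\rho+(1-\beta)\tilde\rho$. Note that $P_i(\rho_\beta)=P_i(\rho)\cup P_i(\tilde\rho)$. Mixing the direct mechanisms and applying \eqref{eq:mixing}, we obtain two facts.
\begin{enumerate}[label=(\alph*)]
\item If $\tilde\rho\in\CC(Q)$, then $Q$ certifies $\rho_\beta$. Use the chains for $\rho$ with $S=P_i(\tilde\rho)$.
\item If $\tilde Q$ certifies $\tilde\rho$, then $Q\cup\tilde Q$ certifies $\rho_\beta$. Use the chains for $\rho$ with $S=P_i(\tilde\rho)$, followed by the chains for $\tilde\rho$ with $S=Q_i$.
\end{enumerate}
By (b), the set $\EE$ is convex.

Let $F$ be any polytope of outcomes that meets $\EE$. There are finitely many pairs $Q$. So by (b), some outcome in $\EE\cap F$ is certified by a pair $Q^F$ that contains every pair certifying an outcome in $\EE\cap F$. Then $\EE\cap F$ is contained in the polytope $F'=\CC(Q^F)\cap F$, and by (a) it is dense in $F'$. Taking $F=\CC$ shows that the closure of $\EE$ is $\CC(Q^\ast)$ for $Q^\ast=Q^{\CC}$.

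A convex set contains the relative interior of its closure. So $\EE\cap F$ is the union of the relative interior of $F'$ and the intersections of $\EE$ with the proper faces of $F'$. These faces have lower dimension than $F$. By induction on the dimension, $\EE\cap F$ is a finite union of relative interiors of polytopes. Again take $F=\CC$.

\subsection{Proof of Lemma \ref{lem:completion}} \label{sec:proof_completion}

For each large $n$, consider the game with one agent for each possible free history. Each agent has the payoff of the corresponding player and must put probability at least $1/n$ on each choice. The lottery $\phi^n$ and the choices at prescribed histories are held fixed. This game has a Nash equilibrium, which defines $\sigma^n$ at the possible free histories. At the remaining free histories, mix uniformly. Every possible history has positive probability, so each agent's choice is a constrained best response given his history.

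Pass to a subsequence along which strategies and beliefs converge. In the limit, no deviation at a single possible free history is profitable. Every successor of a free history is free, and the limit beliefs obey Bayes' rule from each history to its successors, after any choice by the player. Backward induction, as in the one-shot deviation principle of \citet{HJS}, then shows that no continuation strategy is profitable at any possible free history.

\newpage
\end{document}
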